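# The Levi graph bound on projective dimension, read off from a basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bıyıkoğlu and Civan proved that the projective dimension of a hypergraph is at most the regularity of its Levi graph. We prove this by writing down a basis. In each squarefree multidegree, the tensor product of the Taylor and Koszul complexes *is* the chain complex of the independence complex of an induced subgraph of the Levi graph. The proof uses no Alexander duality, homotopy equivalence or induction. The same basis gives an exact formula for the regularity of the Levi graph.

## 1. The theorem and earlier proofs

Fix a field $k$. A *hypergraph* $\mathcal H=(V,E)$ is a finite set $V$ with a finite indexed family $E$ of subsets of $V$. Edges may be repeated, nested or empty. Put
$$R=k[x_v:v\in V],\qquad x^A=\prod_{v\in A}x_v,\qquad I(\mathcal H)=(x^e:e\in E).$$
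As in [BC], $\operatorname{pd}\mathcal H$ and $\operatorname{reg}\mathcal H$ are the projective dimension and the Castelnuovo–Mumford regularity of $R/I(\mathcal H)$. The zero module has projective dimension $-\infty$.

The *Levi graph* $L(\mathcal H)$ is the bipartite graph on $E\sqcup V$ in which $e$ is adjacent to $v$ when $v\in e$.

**Theorem 1** (Bıyıkoğlu–Civan [BC, Corollary 3.15]). *For every hypergraph $\mathcal H$, over every field,*
$$\operatorname{pd}\mathcal H\le\operatorname{reg}L(\mathcal H).$$

### Earlier proofs

Write $\operatorname{Ind}$ for the complex of independent sets. The proof in [BC] rests on the suspension theorem of Nagel and Reiner [NR, Proposition 6.2]. For Levi graphs, that theorem says
$$\operatorname{Ind}L(\mathcal H)\simeq\Sigma\big((\operatorname{Ind}\mathcal H)^\vee\big),\tag{$*$}$$
where $\vee$ denotes the Alexander dual. Bıyıkoğlu and Civan localize the suspension theorem by repeated use of the fold lemma, and then apply Hochster's formula and Terai's duality. Civan and Singh [CS] recently used the same route, through Terai's duality, for closed neighborhood hypergraphs.

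The shortest proof I can assemble from the literature has three steps:

1. Express the Betti numbers of $\mathcal H$ through the Alexander duals of the independence complexes of its induced subhypergraphs.
2. Apply $(*)$ to those subhypergraphs.
3. Apply Hochster's formula to $L(\mathcal H)$.

The work then lies in $(*)$. Proofs of it, or of its homological form, are also given by Csorba [C] (for graphs), Jonsson [J], Barmak [B], Dalili and Kummini [DK], and Tsukuda [Ts]. They use tools such as discrete Morse theory, star clusters and poset topology.

There is also an algebraic route. Murai and Shiina [MSh, Theorem 1.3] find the Betti numbers of $I(\mathcal H)$ among those of the cover ideal of $L(\mathcal H)$, using a Betti splitting and an inductive vanishing theorem. Theorem 1 then follows by Alexander duality.

### What is new

Each of these routes passes to an Alexander dual and needs a comparison theorem proved for the purpose. The proof below removes both steps. It replaces them with an isomorphism of chain complexes that matches one basis with another (Lemma 2).

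The resulting isomorphism on homology is known, since it follows from $(*)$ or from [MSh]. Tensoring the Taylor and Koszul complexes is also a standard device; see, for example, [AP]. What is new, to my knowledge, is the observation that the basis of this tensor product consists of the independent sets of the Levi graph, and the proof that results.

Section 2 recalls textbook material, and Section 3 is the whole proof. Section 4, which is not needed for Theorem 1, sharpens it to an equality and recovers its two companion statements in [BC].

## 2. Standard facts

Order all ground sets linearly. For $u\in F$ put $\varepsilon(u,F)=(-1)^{|\{w\in F\,:\,w<u\}|}$. For a simplicial complex $\Gamma$, let $C(\Gamma)$ be its augmented chain complex over $k$, graded by the cardinality of faces:
$$\partial[F]=\sum_{u\in F}\varepsilon(u,F)\,[F-u],\qquad H_i(C(\Gamma))=\widetilde H_{i-1}(\Gamma).$$
For a multigraded $R$-module $M$ and $W\subseteq V$, let $M_W$ be its component in the multidegree of $x^W$.

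**The Taylor resolution** [Ta]. Let $T$ be the free $R$-module with basis $t_\sigma$, $\sigma\subseteq E$. Give $t_\sigma$ homological degree $|\sigma|$ and the multidegree of $x^{\cup\sigma}$, where $\cup\sigma$ is the union of the edges in $\sigma$. Set
$$d\,t_\sigma=\sum_{e\in\sigma}\varepsilon(e,\sigma)\,\frac{x^{\cup\sigma}}{x^{\cup(\sigma-e)}}\;t_{\sigma-e}.$$
Then $T$ is a free resolution of $R/I(\mathcal H)$. Indeed, in the multidegree of a monomial $m$, it is the augmented chain complex of the full simplex on $\{e:x^e\mid m\}$. This is exact if $m\in I(\mathcal H)$, and is $k$ in degree $0$ otherwise [BPS, Section 2].

The Taylor resolution of $k=R/(x_v:v\in V)$ is the **Koszul complex** $K$. It has basis $\kappa_A$, $A\subseteq V$, and
$$d\,\kappa_A=\sum_{v\in A}\varepsilon(v,A)\,x_v\,\kappa_{A-v}.$$
As always, $\operatorname{Tor}^R(M,N)$ is the homology of the tensor product of free resolutions of $M$ and $N$ [W, Section 2.7].

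**Hochster's formula** [H; MSt, Corollary 5.12]. We use it only in the following form. The regularity of the Stanley–Reisner ring of $\Gamma$ is
$$\operatorname{reg}\Gamma=\max\{i:\widetilde H_{i-1}(\Gamma[U])\ne0\text{ for some set of vertices }U\}.\tag{H}$$
For a graph $G$ we have $\operatorname{reg}G=\operatorname{reg}\operatorname{Ind}G$. In particular, regularity does not increase on passing to an induced subgraph.

## 3. The proof

Write $L=L(\mathcal H)$ and $I=I(\mathcal H)$. For $W\subseteq V$, let $E_W=\{e\in E:e\subseteq W\}$. Order the vertices of $L$ with $E$ before $V$.

**Lemma 2.** *For every $W\subseteq V$ there is an isomorphism of chain complexes*
$$(T\otimes_RK)_W\;\cong\;C\big(\operatorname{Ind}L[E_W\sqcup W]\big).$$

*Proof.* The left side has a $k$-basis consisting of the elements $m\,t_\sigma\otimes\kappa_A$, where $m$ is a monomial with
$$m\cdot x^{\cup\sigma}\cdot x^A=x^W .$$
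Since $x^W$ is squarefree, such an $m$ exists exactly when $\cup\sigma$ and $A$ are disjoint subsets of $W$. This says exactly that $\sigma\sqcup A$ is an independent set of $L[E_W\sqcup W]$. The monomial $m$ is then unique, so we may call this basis element $[\sigma\sqcup A]$. The differential preserves multidegrees, and so it reads
$$d[\sigma\sqcup A]=\sum_{e\in\sigma}\varepsilon(e,\sigma)\,[(\sigma-e)\sqcup A]+(-1)^{|\sigma|}\sum_{v\in A}\varepsilon(v,A)\,[\sigma\sqcup(A-v)].$$
This is the simplicial boundary. ∎

*Proof of Theorem 1.* We may assume $R/I\neq0$. Let $p=\operatorname{pd}\mathcal H$, so that $\operatorname{Tor}_p^R(R/I,k)\ne0$. Since $T\otimes_Rk$ lives in squarefree multidegrees, there is a $W\subseteq V$ with
$$0\ne\operatorname{Tor}^R_p(R/I,k)_W\cong H_p\big((T\otimes_RK)_W\big)\cong\widetilde H_{p-1}\big(\operatorname{Ind}L[E_W\sqcup W]\big).$$
By (H), $\operatorname{reg}L\ge p$. ∎

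**Example.** Let $\mathcal H$ have the single edge $e=\{a,b\}$, and take $W=\{a,b\}$. Omitting the factors $t_\emptyset$ and $\kappa_\emptyset$, the basis is
$$x_ax_b,\quad x_b\kappa_a,\quad x_a\kappa_b,\quad\kappa_{ab},\quad t_e .$$
These correspond to the independent sets $\emptyset,\{a\},\{b\},\{a,b\},\{e\}$ of the path $a-e-b$.

## 4. Complements

### An exact formula

The same basis describes every induced subgraph of $L$, and this accounts for the gap in Theorem 1. For graphs, the following formula is contained in [BC, Corollary 4.1 and Proposition 4.2].

**Theorem 3.** *For every hypergraph $\mathcal H=(V,E)$,*
$$\operatorname{reg}L(\mathcal H)=\max_{D\subseteq E}\ \operatorname{pd}\,(V,D).$$

*Proof.* The Levi graph of $(V,D)$ is an induced subgraph of $L$, so Theorem 1 gives "$\ge$".

For the converse, let $r=\operatorname{reg}L$. By (H), there are $D\subseteq E$ and $W\subseteq V$ with $\widetilde H_{r-1}(\operatorname{Ind}L[D\sqcup W])\ne0$. Let $T'$ be the Taylor resolution of $M=R/(x^e:e\in D)$, and let $K'$ be the Koszul resolution of $N=R/(x_w:w\in W)$.

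As in Lemma 2, $(T'\otimes_RK')_V$ has one basis element for each pair $\sigma\subseteq D$, $A\subseteq W$ with $\cup\sigma$ disjoint from $A$, and its differential is the simplicial boundary. Hence
$$\operatorname{Tor}^R_r(M,N)_V\cong\widetilde H_{r-1}(\operatorname{Ind}L[D\sqcup W])\ne0,$$
and so $\operatorname{pd}M\ge r$. ∎

### The simplicial form

Let $\Delta$ be a simplicial complex on $V$, with $\emptyset\in\Delta$ and set of facets $\mathcal F$. Let $B(\Delta)$ be the bipartite graph on $\mathcal F\sqcup V$ in which $F$ is adjacent to $v$ when $v\notin F$. In [BC], Theorem 1 is deduced from the next statement by Terai's duality. We obtain it from Theorem 1 without that duality.

**Corollary 4** ([BC, Theorem 3.5]). *If $\Delta$ is not the full simplex on $V$, then $\operatorname{reg}\Delta+1\le\operatorname{reg}B(\Delta)$.*

The full simplex must be excluded, since both regularities are then $0$.

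*Proof.* Let $r=\operatorname{reg}\Delta$, and choose $W\neq\emptyset$ with $\widetilde H_{r-1}(\Delta[W])\ne0$. This is possible because in (H) the empty set contributes only $0$, while a minimal nonface $U$ is nonempty and contributes $|U|-1\ge0$.

Let $\mathcal G$ be the hypergraph on $W$ with edges $W\setminus F$, indexed by $F\in\mathcal F$. Its Levi graph is $B(\Delta)[\mathcal F\sqcup W]$. Work over $S=k[x_w:w\in W]$, with Koszul complex $K$, and let $J=I(\mathcal G)$.

For $A\subseteq W$, we have $x^{W\setminus A}\in J$ exactly when $A$ lies in a facet of $\Delta$. The basis elements $x^{W\setminus A}\otimes\kappa_A$ therefore identify $(J\otimes_SK)_W$ with $C(\Delta[W])$, as in [MSt, Theorem 1.34]. Since $W\ne\emptyset$, we have $\operatorname{Tor}^S(S,k)_W=0$, so
$$\operatorname{Tor}^S_{r+1}(S/J,k)_W\cong\operatorname{Tor}^S_r(J,k)_W\cong\widetilde H_{r-1}(\Delta[W])\ne0 .$$
Thus $r+1\le\operatorname{pd}\mathcal G\le\operatorname{reg}L(\mathcal G)\le\operatorname{reg}B(\Delta)$. ∎

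### Equality on an induced subhypergraph

Write $\mathcal H[W]=(W,E_W)$. For graphs, the next statement is [BC, Corollary 4.4]. The idea of deleting one vertex at a time comes from there.

**Corollary 5.** *If $\mathcal H$ has no empty edge, then $\operatorname{pd}\mathcal H=\operatorname{reg}L(\mathcal H[W])$ for some $W\subseteq V$.*

*Proof.* Let $p=\operatorname{pd}\mathcal H\ge0$. By Theorem 1, there is a minimal $W$ with $r:=\operatorname{reg}L(\mathcal H[W])\ge p$. Suppose that $r>p$.

Choose a minimal $U\subseteq E_W\sqcup W$ such that $\Gamma=\operatorname{Ind}L[U]$ has $\widetilde H_{r-1}(\Gamma)\neq0$. Since $r\ge1$, the graph $L[U]$ has an edge, so $U$ contains some $v\in W$. In the exact sequence
$$\widetilde H_{r-1}(\Gamma[U-v])\to\widetilde H_{r-1}(\Gamma)\to\widetilde H_{r-2}(\operatorname{lk}_\Gamma v),$$
the first term vanishes by the minimality of $U$. Hence the last term is nonzero.

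The link is $\operatorname{Ind}L[U']$, where $U'$ is obtained from $U$ by removing $v$ and all edges of $\mathcal H$ containing $v$. Since $U'\subseteq E_{W-v}\sqcup(W-v)$, formula (H) gives $\operatorname{reg}L(\mathcal H[W-v])\ge r-1\ge p$. This contradicts the minimality of $W$. ∎
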